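\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ee}{\mathbf e}
\newcommand{\mm}{\mathbf m}
\newcommand{\MM}{\mathbf M}
\newcommand{\tL}{\widetilde L}

\begin{document}
\title{\bf Exact decay rates and wave profiles for three-dimensional compressible viscoelastic flows without structural constraints}
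\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study three-dimensional compressible viscoelastic flows whose initial data are close to equilibrium in a critical Besov norm, which is weaker than the $H^2$ norm. No div-curl constraint is imposed. The solution converges to a stationary state, and this state is the constant one exactly when the constraints hold. If the initial perturbation is also integrable, with $L^1$ norm of any size, we find the leading term of the remainder in every $L^p$, $1<p\le\infty$. It consists of two explicit spherical waves of size $t^{-2+5/(2p)}$, and it vanishes if and only if the total momentum and a symmetric moment tensor both vanish. At $p=1$ the result holds for the velocity. For the density and the deformation gradient it holds under a mild additional hypothesis, which cannot be omitted for the latter.
\end{abstract}

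\section{Introduction}

The subject of this paper is the large time behavior of the compressible Hookean viscoelastic system
\begin{subequations}\label{sys}
\begin{gather}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)-\mu\Delta u-(\lambda+\mu)\nabla\dv u+\nabla P(\rho)=\alpha\dv(\rho FF^T),\\
F_t+u\cdot\nabla F=\nabla u\,F
\end{gather}
\end{subequations}
in $[0,\infty)\times\R^3$. The unknowns are the density $\rho$, the velocity $u$ and the deformation gradient $F$. The pressure $P$ is smooth near $1$ and is normalized by $P(1)=0$. We suppose only that
\[
c_1^2=\alpha+P'(1),\qquad c_2^2=\alpha,\qquad \nu_1=2\mu+\lambda,\qquad \nu_2=\mu
\]
are positive, and we take $c_1,c_2>0$. The initial condition is
\begin{equation}\label{data}
(\rho,u,F)|_{t=0}=(\rho_0,u_0,F_0),\qquad b:=(\rho_0-1,F_0-I).
\end{equation}
Most of the literature also imposes the div-curl constraints
\begin{equation}\label{con}
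\dv(\rho_0F_0^T)=0,\qquad F_0^{lk}\partial_lF_0^{ij}=F_0^{lj}\partial_lF_0^{ik}.
\end{equation}
We do not assume them.

Under \eqref{con}, small global solutions in critical spaces were constructed by Hu and Wang \cite{HWa} and by Qian and Zhang \cite{QZ}. For perturbations that are small in $H^2$ and lie in $L^1$, Hu and Wu \cite{HW} proved the heat kernel rate $t^{-\frac32(1-\frac1p)}$ in $L^p$, $2\le p\le6$, and the rate $t^{-5/4}$ for the gradient in $H^1$. They also gave $L^2$ lower bounds under conditions on the Fourier transform of the data. Rates of this type were extended to higher derivatives in \cite{LWY} and to critical spaces in \cite{BFWY,JP,PX}.

For $p>2$ the heat kernel rate is not the true one, because of the diffusion wave effect found by Hoff and Zumbrun \cite{HZ} for the compressible Navier--Stokes equations. Ishigaki \cite{I1} obtained the upper bound $Ct^{-\gamma_p}$ for $1<p\le\infty$, where
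\[
\gamma_p=2-\frac5{2p},
\]
for constrained perturbations that are small in $H^3\cap L^1$. In \cite{I2} he reached $p=1$ for perturbations in $W^{2,1}$ that are small in $H^4\cap L^1$. See also \cite{BZ} for pointwise estimates, \cite{LW} for the incompressible system, and \cite{KT} for asymptotic profiles of strongly damped elastic wave equations. Without \eqref{con}, global existence is due to Zhu \cite{Z} and, in critical spaces, to Pan, Xu and Zhu \cite{PXZ} and Zhai and Chen \cite{ZC}. The last paper also derives decay rates by an energy argument. To our knowledge, the rate $t^{-\gamma_p}$ has not been proved without \eqref{con}, nor for data that are only in $H^2\cap L^1$.

Our purpose is to determine the leading term of the solution, at critical regularity and with no constraint. The difficulty is that $(\rho-1,F-I)$ no longer tends to zero. The terms usually treated as quadratic are then linear terms with rough coefficients that do not decay in time. We pass to Lagrangian coordinates, as Danchin \cite{D} did for the Navier--Stokes equations, and we use the divergence of the stress as an unknown, an idea from \cite{PXZ,ZC,Z}. The main step is a recursion over dyadic time intervals (Lemma \ref{fast}). It shows that these terms decay like $t^{-5/2}$, the rate of the gradient of a diffusion wave in $L^\infty$.

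To state the result we need the stress and the profile. For a matrix $H$ near $0$ put $G=I+H$, $\cof G=(\det G)G^{-T}$ and
\begin{equation}\label{Sig}
\begin{gathered}
\Sigma(b,H)=\alpha\rho_0GF_0F_0^T-P\Big(\frac{\rho_0}{\det G}\Big)\cof G-\alpha I,\\
\mathbb CH=\alpha H+P'(1)(\tr H)I,\qquad \sigma(b,H)=\Sigma(b,H)-\mathbb CH .
\end{gathered}
\end{equation}
Then $\Sigma(0,0)=0$, $\mathbb C=D_H\Sigma(0,0)$ and $|\sigma(b,H)|\le C(|b|+|H|^2)$. For a unit vector $\ee$ let $\Pi_1(\ee)=\ee\otimes\ee$ and $\Pi_2(\ee)=I-\ee\otimes\ee$. Given a vector $\mm$ and a matrix $\MM$, define, with $\ee=x/|x|$ and $k=1,2$,
\begin{equation}\label{prof}
\begin{gathered}
\psi_k=\frac{|x|-c_kt}{2c_kt\,(2\pi\nu_kt)^{3/2}}\exp\Big(-\frac{(|x|-c_kt)^2}{2\nu_kt}\Big),\qquad
w_k=\psi_k\,\Pi_k(\ee)\Big(\mm-\frac{\MM\ee}{c_k}\Big),\\
\cU_*=(\rho_*,u_*,F_*)=\Big(\frac{w_1\cdot\ee}{c_1},\ w_1+w_2,\ -\frac{w_1\otimes\ee}{c_1}-\frac{w_2\otimes\ee}{c_2}\Big).
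\end{gathered}
\end{equation}
The angular factors are the classical radiation patterns of pressure and shear waves \cite{AR}. We write $\dot B^s=\dot B^s_{2,1}(\R^3)$ and $\cA=\dot B^{1/2}\cap\dot B^{3/2}$, so that $H^2\subset\cA$. Our main result is the following.

\begin{theorem}\label{main}
There is $\delta_0>0$, depending only on $\mu,\lambda,\alpha,P$, such that the following holds whenever $0<\ep\le\delta_0$ and
\begin{equation}\label{small}
\|b\|_{\cA}+\|u_0\|_{\dot B^{1/2}}\le\ep .
\end{equation}

\noindent{\rm(i)} The problem \eqref{sys}--\eqref{data} has a unique solution with $(\rho-1,F-I)\in C([0,\infty);\cA)$ and $u\in C([0,\infty);\dot B^{1/2})\cap L^1_{loc}([0,\infty);\dot B^{5/2})$. It satisfies
\[
\|(\rho-1,F-I)\|_{L^\infty\cA}+\|u\|_{L^\infty\dot B^{1/2}}+\|u\|_{L^1\dot B^{5/2}}\le C\ep .
\]
As $t\to\infty$, the flow $X(t)$ of $u$ converges uniformly to a diffeomorphism $X_\infty$, and $(\rho,F)$ converges uniformly to a pair $(\rho_\infty,F_\infty)$. These limits depend only on $b$. The state $(\rho_\infty,0,F_\infty)$ is stationary, and it equals $(1,0,I)$ if and only if \eqref{con} holds. If $(b,u_0)\in H^2$, then $(\rho-1,u,F-I)\in L^\infty H^2$ and $\nabla u\in L^2H^2$.

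\smallskip
\noindent Suppose from now on that $(b,u_0)\in L^1$. Let $\cU_*$ be given by \eqref{prof} with
\begin{equation}\label{mom}
\mm=\int\rho_0u_0,\qquad \MM=\int\sigma(b,\nabla X_\infty-I),
\end{equation}
and put $\Theta_t=X_\infty\circ X(t)^{-1}$ and $\cU=(\rho-\rho_\infty\circ\Theta_t,\ u,\ F-F_\infty\circ\Theta_t)$.

\smallskip
\noindent{\rm(ii)} For every $1<p\le\infty$,
\begin{equation}\label{asy}
\|\cU(t)-\cU_*(t)\|_{L^p}=o(t^{-\gamma_p})\qquad(t\to\infty).
\end{equation}
For $1<p<3$ this remains true with $\Theta_t$ replaced by the identity. Moreover
\begin{equation}\label{der}
\|\nabla^n\cU(t)\|_{L^2}\le Ct^{-\frac34-\frac n2}\qquad(t\ge2)
\end{equation}
for $n=1$, and also for $n=2$ if $(b,u_0)\in H^2$.

\smallskip
\noindent{\rm(iii)} We have $\|u(t)-u_*(t)\|_{L^1}=o(t^{1/2})$. If $b\in B^0_{1,1}$, in particular if $b\in W^{s,1}$ for some $s>0$, then
\begin{equation}\label{asy1}
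\|(\rho-1,u,F-I)(t)-\cU_*(t)\|_{L^1}=o(t^{1/2}).
\end{equation}
On the other hand, for every $n\ge2$ there are data, arbitrarily small in $L^1\cap H^n$, such that $F(t)-I\notin L^1$ for all $t>0$.

\smallskip
\noindent{\rm(iv)} Let $f$ be any of the three components of $\cU$, and let $1<p\le\infty$. Then $\lim_{t\to\infty}t^{\gamma_p}\|f(t)\|_{L^p}$ exists and is finite, and
\begin{equation}\label{iff}
\lim_{t\to\infty}t^{\gamma_p}\|f(t)\|_{L^p}>0\quad\Longleftrightarrow\quad(\mm,\MM)\ne(0,0).
\end{equation}
The same holds at $p=1$ for $f=u$ and, if $b\in B^0_{1,1}$, for $f=\rho-1$ and $f=F-I$. If $(\mm,\MM)\neq(0,0)$, the reverse of \eqref{der} also holds for large $t$, with a positive constant. Under \eqref{con} we have $\MM=0$.
\end{theorem}

\noindent{\bf Remarks.} (1) The existence statement in (i) is essentially that of \cite{PXZ,ZC}. We prove it because the construction is used throughout. The map $\Theta_t$ sends the present position of a particle to its final position.

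(2) Under the hypotheses of \cite{HW} we have $\cU=(\rho-1,u,F-I)$. The theorem then improves the rates of \cite{HW} for every $p>2$ and for the second derivatives. The rate $t^{-\gamma_p}$ is attained exactly when $\int\rho_0u_0\neq0$.

(3) The lower bounds in \cite{HW,I2} are stated under the condition $|\widehat{\rho_0-1}|\ge c_0>0$ near $\xi=0$. By Lemma \ref{moment}, small integrable perturbations satisfying \eqref{con} have $\int(\rho_0-1)=0$, so they never meet that condition.

\medskip
\noindent{\bf Notations.} We write $(\nabla u)^{ij}=\partial_ju^i$, $(\dv A)^i=\partial_jA^{ij}$, $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, $r=|\xi|$, $\omega=\xi/r$ and $\Lambda=(-\Delta)^{1/2}$. The multiplier with symbol $\Pi_k(\omega)$ is denoted by $\Pi_k$. Fix a smooth radial $\chi$, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Put $\Delta_j=\chi(2^{-j}D)-\chi(2^{1-j}D)$, $f^\ell=\chi(D)f$ and $f^h=f-f^\ell$. Thus $\|f\|_{\dot B^s_{2,q}}$ is the $\ell^q(\mathbb Z)$ norm of $2^{js}\|\Delta_jf\|_{L^2}$, and an integrable $f$ lies in $B^0_{1,1}$ when $\sum_{j\ge1}\|\Delta_jf\|_{L^1}<\infty$. We set
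\[
N=\dot B^{-3/2}_{2,\infty}\supset L^1,\qquad B=L^2\cap\dot B^{3/2}\subset H^1\cap L^\infty .
\]
Time norms are taken over $(0,\infty)$ unless an interval is shown. In the Chemin--Lerner norms $\tL^q$, the time norm is taken before the sum over $j$. The positive constants $C$ and $\delta$ may change from line to line. A constant that multiplies $\ep$ never depends on the data. Other constants may depend on the data and on $p$.

\medskip
Section 2 reformulates the system and proves (i). Section 3 treats the linear semigroup in $L^p$ and then proves (ii) and (iii). Section 4 studies the tensor $\MM$ and proves (iv).

\section{Global existence}

\subsection{Reformulation}

Let $X(t,y)$ be the flow of $u$, and put $v=u\circ X$ and $G=I+H=\nabla X$. The first and third equations of \eqref{sys} are equivalent to
\begin{equation}\label{rhoF}
\rho\circ X=\rho_0/\det G,\qquad F\circ X=GF_0 .
\end{equation}
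Let $\mathbb VA=\mu A+(\lambda+\mu)(\tr A)I$ and $\mathbb B(H)A=\mathbb V(AG^{-1})\cof G-\mathbb VA$, and put
\[
L_c=\dv\mathbb C\nabla=\Delta(c_1^2\Pi_1+c_2^2\Pi_2),\qquad L_\nu=\dv\mathbb V\nabla=\Delta(\nu_1\Pi_1+\nu_2\Pi_2).
\]
By the Piola identity $\dv\cof G=0$, the momentum equation becomes
\begin{equation}\label{lag}
\rho_0v_t=\dv\Sigma(b,H)+L_\nu v+\dv(\mathbb B\nabla v),\qquad H(t)=\int_0^t\nabla v\,ds .
\end{equation}

As in \cite{D}, the two formulations are equivalent in the class of Theorem \ref{main}(i). Indeed, in either formulation $X$ is bi-Lipschitz and $\nabla G\in L^3$; on the Eulerian side this follows from \eqref{rhoF}. Hence composition with $X^{\pm1}$ and multiplication by $G^{\pm1}$ are bounded on $L^2$ and $\dot H^1$, and so on $\dot B^{1/2}$ by interpolation. The chain rule and Lemma \ref{prod} below then transfer the norms of $\dot B^{3/2}$, $\dot B^{5/2}$ and $\dot H^2$. Continuity in time follows by density.

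We use two multipliers of order zero,
\[
\cR=\Lambda^{-1}\dv,\qquad \cT=\nabla L_c^{-1}\Lambda,\qquad\text{so that}\quad \widehat{\cT z}=-\sum_kc_k^{-2}\,\Pi_k\hat z\otimes i\omega .
\]
Note that $\cT\cR\mathbb CH=H$ whenever $H$ is a gradient. Set
\[
z=\cR\Sigma(b,H),\qquad W=(z,v),\qquad \mathbb A=D_H\sigma(b,H),\qquad\theta=\rho_0^{-1}-1 .
\]
The coefficients $\mathbb A,\mathbb B,\theta$ are smooth functions of $(b,H)$ that vanish at the origin. From \eqref{lag} we get
\begin{equation}\label{zv}
z_t=\Lambda^{-1}L_cv+S_1,\qquad v_t=\Lambda z+L_\nu v+S_2,\qquad W(0)=W_0:=(\cR\Sigma(b,0),u_0),
\end{equation}
where $S=(S_1,S_2)=\cN_HW:=(\cR g_1,g_2)$ and
\begin{equation}\label{g}
g_1=\mathbb A\nabla v,\qquad g_2=\theta(\Lambda z+L_\nu v)+(1+\theta)\dv(\mathbb B\nabla v).
\end{equation}
For fixed $H$ the operator $\cN_H$ is linear, and each of its terms contains a derivative of $W$.

Let $K(t)$ be the semigroup of \eqref{zv} with $S=0$, and let $\cK S=\int_0^tK(t-s)S(s)\,ds$. For any source $S$, the solution of \eqref{zv} and the field $H=\int_0^t\nabla v$ satisfy
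\begin{equation}\label{duh}
W=K(t)W_0+\cK S,\qquad H=\cT\Big(z-z(0)-\int_0^tS_1\,ds\Big).
\end{equation}
The second identity is obtained by applying $\cT$ to the equation for $z$.

\subsection{A priori estimates}

We first list the product and composition estimates that we need. They are standard consequences of Bony's decomposition; see \cite[Chapter 2]{BCD}.

\begin{lemma}\label{prod}
Let $Y$ be one of $\dot B^{1/2},\dot B^{3/2},L^2,\dot H^1,N$, and let $Y'$ be $B$ or $H^2$. Then
\begin{gather*}
\|fg\|_Y\le C\|f\|_{\dot B^{3/2}}\|g\|_Y,\qquad \|fg\|_{Y'}\le C\|f\|_{W^{3,\infty}}\|g\|_{Y'},\\
\|fg\|_{\dot H^2}\le C\big(\|f\|_{L^\infty}\|g\|_{\dot H^2}+\|g\|_{L^\infty}\|f\|_{\dot H^2}\big).
\end{gather*}
If $\Phi$ is smooth, $\Phi(0)=0$, and $f,g$ are small in $\dot B^{3/2}$, then $\|\Phi(f)-\Phi(g)\|_Y\le C\|f-g\|_Y$ and $\|\Phi(f)\|_{\dot H^2}\le C\|f\|_{\dot H^2}$. The same estimates hold in Chemin--Lerner norms, with H\"older's relation between the time exponents.
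\end{lemma}

On the range of $\Pi_k$, with $(c,\nu)=(c_k,\nu_k)$, the symbol of $K(t)$ is
\begin{equation}\label{symb}
(K_{mn})=\exp t\begin{pmatrix}0&-c^2r\\ r&-\nu r^2\end{pmatrix}
=\begin{pmatrix}\phi_t+\nu r^2\phi&-c^2r\phi\\ r\phi&\phi_t\end{pmatrix},\qquad
\phi=\frac{e^{\kappa_+t}-e^{\kappa_-t}}{\kappa_+-\kappa_-}.
\end{equation}
Here $\kappa_\pm$ are the roots of $\kappa^2+\nu r^2\kappa+c^2r^2$. For small $r$ they equal $-\nu r^2/2\pm i(cr+O(r^3))$. For large $r$ we have $\kappa_+=-c^2/\nu+O(r^{-2})$ and $\kappa_-=-\nu r^2+O(1)$. On compact subsets of $(0,\infty)$ their real parts are uniformly negative. Therefore
\begin{equation}\label{low}
|K_{mn}|\le Ce^{-\delta r^2t}\qquad(r\le2),
\end{equation}
and, for any fixed $r_0>0$, all $r\ge r_0$ and all $l\ge0$,
\begin{equation}\label{high}
\begin{gathered}
|(r\partial_r)^lK_{11}|+r|(r\partial_r)^l(K_{12},K_{21})|\le C_le^{-\delta t},\\
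|(r\partial_r)^lK_{22}|\le C_l\big(r^{-2}e^{-\delta t}+e^{-\delta r^2t}\big).
\end{gathered}
\end{equation}
In particular $K(t)$ is uniformly bounded on $L^2$, $H^2$ and $N$. Define
\begin{gather*}
e_j(W)=\max(1,2^j)\|\Delta_jz\|_{L^2}+\|\Delta_jv\|_{L^2},\\
d_j(W)=\min(4^j,2^j)\|\Delta_jz\|_{L^2}+4^j\|\Delta_jv\|_{L^2},\\
\|W\|_\cE=\|2^{j/2}e_j\|_{\ell^1},\quad\|W\|_\cD=\|2^{j/2}d_j\|_{\ell^1},\quad
\|W\|_{\cE'}=\|2^{j}e_j\|_{\ell^2},\quad\|W\|_{\cD'}=\|2^{j}d_j\|_{\ell^2}.
\end{gather*}
Thus $\cE=\cA\times\dot B^{1/2}$ and $\cE'=(\dot H^1\cap\dot H^2)\times\dot H^1$. The primed norms are needed only for $H^2$ data. The next lemma gives the dissipation of the linear system.

\begin{lemma}\label{lin}
For $1\le q\le\infty$,
\[
\|K(t)W_0+\cK S\|_{\tL^\infty\cE\cap\tL^1\cD}\le C(\|W_0\|_\cE+\|S\|_{\tL^1\cE}),\qquad
\|\cK S\|_{\tL^q\cD}\le C\|S\|_{\tL^q\cE}.
\]
The same holds for the pair $\cE',\cD'$.
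\end{lemma}

\begin{proof}
By \eqref{low} and \eqref{high}, $e_j(K(t)W)\le Ce_j(W)$ and
\begin{equation}\label{beta}
d_j(K(t)W)\le C\beta_j(t)e_j(W),\qquad \beta_j(t)=4^je^{-\delta4^jt}+\mathbf 1_{j\ge1}e^{-\delta t}.
\end{equation}
Since $\|\beta_j\|_{L^1(0,\infty)}\le C$, it remains to apply Young's inequality in time and sum over $j$.
\end{proof}

We turn to the source terms.

\begin{lemma}\label{non}
Let $\|(b,H,\tilde H)\|_{\tL^\infty\cA}\le C\ep$, let $1\le q\le\infty$, and let $Y$ be $L^2$ or $N$. Then
\begin{gather}
\|\cN_HW\|_{\tL^q\cE}\le C\ep\|W\|_{\tL^q\cD},\qquad
\|(\cN_H-\cN_{\tilde H})W\|_{\cE}\le C\|H-\tilde H\|_{\cA}\|W\|_{\cD},\label{n1}\\
\|\cN_HW\|_{\tL^q\cE'}\le C\ep\|W\|_{\tL^q\cD'}+C\big(\ep+\|(b,H)\|_{\tL^\infty\dot H^2}\big)\|W\|_{\tL^q\cD},\label{n2}\\
\|\cN_HW\|_Y\le C\big(\ep+\|(b,H)\|_Y\big)\|W\|_\cD .\label{n3}
\end{gather}
\end{lemma}

\begin{proof}
With $f=\Lambda z+L_\nu v$ we have
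\[
\|(\nabla v,f^\ell)\|_{\dot B^{3/2}}+\|f^h\|_{\dot B^{1/2}\cap L^2}\le C\|W\|_\cD,\qquad
\|\nabla v\|_{\dot H^2}+\|f^h\|_{\dot H^1}\le C\|W\|_{\cD'} .
\]
We apply Lemma \ref{prod}. In the products $\mathbb A\nabla v$, $\mathbb B\nabla v$ and $\theta f^\ell$, put the second factor in $\dot B^{3/2}$ and the coefficient in the target space. The only exception is the $\dot H^2$ norm of $\mathbb A\nabla v$ and $\mathbb B\nabla v$, for which we use the $\dot H^2$ product estimate. In $\theta f^h$ put $\theta$ in $\dot B^{3/2}$, except that for the norm of $N$ we use
\[
\|\theta f^h\|_{L^1}\le\|\theta\|_{L^2}\|f^h\|_{L^2}\le C(\ep+\|b\|_N)\|W\|_\cD .
\]
Finally, $\|\dv A\|_Y\le C\|A\|_{Y\cap\cA}$, and multiplication by $1+\theta$ is bounded on $\dot B^{1/2}$, $\dot H^1$ and $Y$. The difference is estimated in the same way.
\end{proof}

We can now prove part (i) of the theorem.

\begin{proof}[Proof of Theorem \ref{main}(i)]
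\emph{Existence.} For $S$ in the ball $\|S\|_{L^1\cE}\le\ep$, define $W,H$ by \eqref{duh} and put $\Psi(S)=\cN_HW$. Lemma \ref{lin} gives
\begin{equation}\label{glob}
\|W\|_{\tL^\infty\cE}+\|W\|_{L^1\cD}+\|H\|_{\tL^\infty\cA}\le C\ep .
\end{equation}
By \eqref{n1}, $\|\Psi(S)\|_{L^1\cE}\le C\ep^2$ and $\Psi$ has Lipschitz constant $C\ep$. So $\Psi$ has a unique fixed point in the ball, and its norm is at most $\ep/2$. At the fixed point, $z$ and $\cR\Sigma(b,H)$ have the same initial value and the same time derivative $\cR(\mathbb C+\mathbb A)\nabla v$. Hence they agree, and \eqref{lag} holds. Since $\|H\|_{L^\infty}\le C\ep$, the map $X=y+\int_0^tv$ is a diffeomorphism, and \eqref{rhoF} gives the Eulerian solution.

\emph{Uniqueness.} Any solution in the stated class yields a source $S\in L^1(0,T;\cE)$ satisfying \eqref{duh} and $S=\cN_HW$. As long as $\|S\|_{L^1(0,T;\cE)}\le\ep$, the contraction property on $(0,T)$ shows that $S$ is the fixed point above, whose norm is at most $\ep/2$. By continuity in $T$, the two agree for all time.

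\emph{The limit.} Dominated convergence in \eqref{duh} gives $\|W(t)\|_\cE\to0$. Hence $H(t)$ converges in $\cA$ to a gradient $H_\infty$, and $\dv\Sigma(b,H_\infty)=0$. Equivalently,
\begin{equation}\label{static}
H_\infty=-\cT\cR\,\sigma(b,H_\infty).
\end{equation}
By Lemma \ref{prod}, this equation has only one small solution in $\cA$, so $H_\infty$ depends only on $b$. A function $\eta$ that vanishes at infinity satisfies $\|\eta\|_{L^\infty}\le C\|\nabla\eta\|_{\dot B^{1/2}}$. Therefore
\begin{equation}\label{disp}
|X(t,y)-y|\le C\ep,
\end{equation}
and $X(t)\to X_\infty$ uniformly, with $\nabla X_\infty=G_\infty:=I+H_\infty$. By \eqref{rhoF}, $(\rho,F)$ converges uniformly to
\[
(\rho_\infty,F_\infty)=(\rho_0/\det G_\infty,\ G_\infty F_0)\circ X_\infty^{-1}.
\]
This state is stationary by the Piola identity.

The second condition in \eqref{con} says that the columns of $F_0$ are commuting vector fields. Equivalently, the rows of $F_0^{-1}$ are curl free. In that case $\rho_0F_0^T=(\rho_0\det F_0)\cof(F_0^{-1})$, and by the Piola identity the first condition says that $\rho_0\det F_0$ is constant, hence equal to $1$. So \eqref{con} means that $F_0^{-1}$ is a gradient and $\rho_0\det F_0=1$. This is clearly true if $(\rho_\infty,F_\infty)=(1,I)$. Conversely, under \eqref{con} the field $\Sigma(b,F_0^{-1}-I)=\alpha(\rho_0F_0^T-I)$ is divergence free. Uniqueness in \eqref{static} gives $G_\infty=F_0^{-1}$, and so $(\rho_\infty,F_\infty)=(1,I)$.

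\emph{Further norms.} Let $S^0=0$ and $S^{n+1}=\Psi(S^n)$. For $Y=L^2$ or $N$, it follows from \eqref{duh}, \eqref{n3} and \eqref{glob} that
\[
\|S^{n+1}\|_{L^1Y}\le C\ep\big(\ep+\|(b,u_0)\|_Y+\|S^n\|_{L^1Y}\big).
\]
Hence, by Fatou's lemma,
\begin{equation}\label{Y}
(b,u_0)\in Y\quad\Longrightarrow\quad S\in L^1Y\ \text{ and }\ W,H\in L^\infty Y .
\end{equation}
If $(b,u_0)\in H^2$, the same argument with \eqref{n2} gives $S\in\tL^1\cE'$, $W\in\tL^\infty\cE'$ and $H\in\tL^\infty\dot H^2$.

For $H^2$ data let $\zeta=\ep/(\ep+\|(b,H)\|_{\tL^\infty\dot H^2})$, and put
\[
\|\cdot\|_{\cE^\sharp}=\|\cdot\|_\cE+\zeta\|\cdot\|_{\cE'},\qquad \|\cdot\|_{\cD^\sharp}=\|\cdot\|_\cD+\zeta\|\cdot\|_{\cD'} .
\]
For other data let $\cE^\sharp=\cE$ and $\cD^\sharp=\cD$. In both cases, for every $W'$ and on any time interval,
\begin{equation}\label{sharp}
\|\cN_HW'\|_{\tL^q\cE^\sharp}\le C\ep\|W'\|_{\tL^q\cD^\sharp}.
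\end{equation}
So $\cN_H\cK$ has norm at most $1/2$ on $\tL^q\cE^\sharp$ and on every $L^1(0,T;\cE)$. The Neumann series then shows that
\begin{equation}\label{neu}
Z\in L^1_{loc}([0,\infty);\cE),\quad Z-\cN_H\cK Z\in\tL^q\cE^\sharp\quad\Longrightarrow\quad Z\in\tL^q\cE^\sharp .
\end{equation}

Now let $(b,u_0)\in H^2$. By \eqref{low} and \eqref{high}, $\|d_j(K(t)W_0)\|_{L^2_t}\le C2^j\|\Delta_jW_0\|_{L^2}$, so $K(t)W_0\in\tL^2\cD^\sharp$. Then \eqref{neu} gives $S\in\tL^2\cE^\sharp$, and Lemma \ref{lin} gives $v\in L^2\dot H^3$. Since $\|\beta_j\|_{L^2}\le C2^j$, \eqref{beta} also gives $v\in L^\infty\dot H^2$. Finally $\nabla v^\ell\in L^2L^2$ by \eqref{low} and \eqref{Y}. Returning to Eulerian variables completes the proof.
\end{proof}

\section{Convergence rate of the solution}

In Section 3.1 we estimate the low frequency part of $K(t)$ in $L^p$ and compute its leading term. In Section 3.2 we show that the source is integrable in space-time and decays like $t^{-5/2}$ in $L^2$. Its total integral then determines the profile.

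\subsection{Spectral analysis and linear $L^p$ estimates}

Let $K^\ell(t)=\chi(D)K(t)$. Let $K_*(t)$ be the multiplier whose symbol on the range of $\Pi_k$ is, with $(c,\nu)=(c_k,\nu_k)$,
\[
e^{-\nu r^2t/2}\begin{pmatrix}\cos crt&-c\sin crt\\ c^{-1}\sin crt&\cos crt\end{pmatrix}.
\]
Put $\bar c=\max(c_1,c_2)$. In the next lemma a multiplier is identified with its convolution kernel. Estimates of this kind go back to \cite{HZ,S}; we prove the form that we need.

\begin{lemma}\label{ker}
Let $Q$ be a scalar multiplier that is smooth away from $0$ and homogeneous of degree $n\ge0$. Let $1\le p\le\infty$. If $(n,p)\neq(0,1)$, then
\begin{equation}\label{k1}
\|QK^\ell(t)\|_{L^p}\le C(1+t)^{-\gamma_p-n/2}.
\end{equation}
If $n=0$, then
\begin{gather}
\|Q(K^\ell-K_*)(t)\|_{L^p}\le Ct^{-\gamma_p-1/2}\qquad(t\ge1),\label{k2}\\
\|Q(K^\ell(t)-K^\ell(0))\|_{L^1}\le C(1+t)^{1/2},\quad
\|Q(K^\ell(t)-K^\ell(0))\|_{L^1(|x|\ge2\bar ct)}\le C.\label{k3}
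\end{gather}
\end{lemma}

\begin{proof}
Fix a small $r_0$. By \eqref{high}, the frequencies $r\ge r_0$ make an exponentially small contribution to $K^\ell(t)$. The same is true of $K_*(t)$ for $t\ge1$. For $r\le4r_0$, formula \eqref{symb} reads
\[
K(t)=\sum_\pm e^{\pm icrt}a_\pm,\qquad a_\pm=e^{-\nu r^2t/2}e^{\pm it\,O(r^3)}P_\pm(r),
\]
where the spectral projections $P_\pm$ and the real phase $O(r^3)$ are smooth at $r=0$. Thus $|(r\partial_r)^la_\pm|\le C_le^{-\delta r^2t}$. The amplitudes of $K_*$ are $e^{-\nu r^2t/2}P_\pm(0)$, so those of $K-K_*$ obey the same bounds with an extra factor $r$.

We use the standard stationary phase bound for the wave propagator. If $a$ is supported in $1/2\le r\le2$ and $\tau\ge0$, then
\begin{equation}\label{sp}
\Big|\int e^{ix\cdot\xi\pm i\tau r}a(\xi)\,d\xi\Big|\le C(1+\tau)^{-1}\big(1+\big||x|-\tau\big|\big)^{-5},
\end{equation}
where $C$ is controlled by finitely many derivatives of $a$. By scaling,
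\[
\|\Delta_jQK^\ell(t)\|_{L^p}\le C2^{j(n+3-3/p)}(1+2^jt)^{-1+2/p}e^{-\delta4^jt}.
\]
The sum over $2^j(1+t)\ge1$ is at most $C(1+t)^{-\gamma_p-n/2}$. If $(n,p)\ne(0,1)$, the remaining sum is at most $C(1+t)^{-n-3+3/p}$, which is smaller. This proves \eqref{k1}. The extra factor $r$ gives \eqref{k2}.

For \eqref{k3}, note that $\|\Delta_jQ\partial_tK^\ell(s)\|_{L^1}\le C2^j$ when $2^js\le1$. So the blocks with $2^j(1+t)<1$ contribute at most $C\sum2^jt\le C$. For the other $O(\log(2+t))$ blocks we estimate $K^\ell(t)$ and $K^\ell(0)$ separately, which gives the first bound. By \eqref{sp}, each of these blocks has norm at most $C(1+2^jt)^{-2}$ in $L^1(|x|\ge2\bar ct)$. This gives the second bound.
\end{proof}

Let $\cG_t$ be the kernel of the operator that sends a matrix field $A$ and a vector field $f$ to $(\cT z,v)$, where $(z,v)=K^\ell(t)(\cR A,f)$. The next lemma identifies its leading term.

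\begin{lemma}\label{shell}
For any constant $\MM,\mm$ and $t\ge2$,
\begin{gather*}
\|\cG_t(\MM,\mm)-(F_*,u_*)\|_{L^p}\le Ct^{-\gamma_p-1/2}\qquad(1<p\le\infty),\\
\|(\cG_t-\cG_0)(\MM,\mm)-(F_*,u_*)\|_{L^1}\le C\log t .
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{k2} we may first replace $K^\ell$ by $K_*$. Apply the symbol of $K_*$ to $(i\MM\omega,\mm)$, and then apply $\cT$ to the first component. The $k$-th mode of the result is
\[
\hat\Omega=\tfrac12e^{-\nu r^2t/2}\big(e^{-icrt}\varphi(\omega)+e^{icrt}\varphi(-\omega)\big),
\]
where $\varphi=(-c^{-1}\varphi_k\otimes\omega,\ \varphi_k)$ and $\varphi_k(\omega)=\Pi_k(\omega)(\mm-c^{-1}\MM\omega)$. The corresponding term of $(F_*,u_*)$ is $\psi_k\varphi(\ee)$.

Let $R=|x|$ and $\Gamma(s)=(2\pi\nu t)^{-1/2}e^{-s^2/(2\nu t)}$, so that $\psi_k=-\Gamma'(R-ct)/(4\pi ct)$. Invert the Fourier transform in polar coordinates, and substitute $(r,\omega)\to(-r,-\omega)$ in the second term. This gives
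\[
\Omega=-\frac1{8\pi^2}\int_{\mathbb S^2}\Gamma''(x\cdot\omega-ct)\varphi(\omega)\,d\omega
=-\frac1{4\pi}\int_{-1}^1\Gamma''(Rs-ct)\bar\varphi(s)\,ds .
\]
Here $\bar\varphi(s)$ is the mean of $\varphi$ over the circle $\omega\cdot\ee=s$. It is a polynomial in $s$ with bounded coefficients, and $\bar\varphi(1)=\varphi(\ee)$.

For $R\le ct/2$ both $\Omega$ and $\psi_k$ are $O(e^{-\delta t})$. For $R\ge ct/2$, two integrations by parts give
\[
\Omega=-\frac{\Gamma'(R-ct)}{4\pi R}\varphi(\ee)+O\big(R^{-2}\Gamma(R-ct)+R^{-3}\big),
\]
and hence
\[
|\Omega-\psi_k\varphi(\ee)|\le Ct^{-5/2}e^{-(R-ct)^2/(4\nu t)}+CR^{-3}.
\]
This proves the first claim. It also bounds the error by $C$ in $L^1(R\le2\bar ct)$. On that ball $\cG_0$ contributes $O(\log t)$, because $|\cG_0|\le C(1+R)^{-3}$. Outside the ball we use \eqref{k3} and the Gaussian decay of $\psi_k$.
\end{proof}

\subsection{Convergence rates}

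From now on $(b,u_0)\in L^1$. By \eqref{Y}, $W$ and $H$ are bounded in $N$. Together with \eqref{glob} and the convergence in Section 2, this gives
\begin{equation}\label{Bbd}
(b,H)\in\tL^\infty B,\qquad H(t)\to H_\infty\ \text{in }B,\qquad v(t)\to0\ \text{in }L^2 .
\end{equation}
For $H^2$ data we also have $(b,H)\in\tL^\infty H^2$. Put
\[
\Xi(t)=\|g_1(t)\|_{W^{1,1}}+\|g_2(t)\|_{L^1}.
\]
We begin by interpolating with the negative norm, as in \cite{GW,XX}.

\begin{lemma}\label{mass}
We have $\int_t^\infty\Xi\,ds\le C(1+t)^{-1/4}$. Moreover, with $\MM,\mm$ as in \eqref{mom},
\begin{equation}\label{total}
\int\Sigma(b,0)+\int_0^\infty\!\!\int g_1=\MM,\qquad\int u_0+\int_0^\infty\!\!\int g_2=\mm .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal I(t)=\int_t^\infty\|W\|_\cD\,ds$. Lemma \ref{lin} with initial time $t$ and \eqref{n1} give $\mathcal I(t)\le C\|W(t)\|_\cE$. Interpolating $v$ and $z^\ell$ between $N$ and $\dot B^{5/2}$, and using $\|z^h\|_\cA\le C\min(\ep,\|W\|_\cD)$, we get $\|W\|_\cE^2\le C\|W\|_\cD$. Thus $\mathcal I^2\le-C\mathcal I'$, and so $\mathcal I(t)\le C(1+t)^{-1}$.

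The coefficients in \eqref{g} are bounded in $H^1\cap L^\infty$. By the same interpolation,
\begin{equation}\label{Xi}
\Xi\le C\big(\|\nabla W\|_{L^2}+\|\nabla^2v\|_{L^2}\big)\le C\big(\|W\|_\cD^{5/8}+\|W\|_\cD\big).
\end{equation}
H\"older's inequality gives $\int_0^1\Xi\le C$ and $\int_T^{2T}\Xi\le CT^{-1/4}$ for $T\ge1$. The first claim follows by summation.

Since $\Sigma(b,0)=\sigma(b,0)$ and $g_1=\partial_t\sigma(b,H)$, the first identity in \eqref{total} holds. By \eqref{lag}, $g_2=(1-\rho_0)v_t+\dv(\mathbb B\nabla v)$, and $\mathbb B\nabla v\in W^{1,1}$ for almost every $t$. Hence $\int_0^T\!\int g_2=\int(1-\rho_0)(v(T)-u_0)$. Letting $T\to\infty$ and using \eqref{Bbd} gives the second identity.
\end{proof}

The next lemma is the key estimate. The effect of the early sources has already dispersed, and the effect of the recent ones carries a factor $\ep$.

\begin{lemma}\label{fast}
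For $t\ge1$ we have $\Xi(t)\le C$ and
\begin{equation}\label{52}
\|S(t)\|_{L^2}+\|W^h(t)\|_{\cD^\sharp}\le Ct^{-5/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{zv}, $tW=\cK(W+tS)$. Hence $tS-\cN_H\cK(tS)=\cN_H\cK W$, which lies in $\tL^\infty\cE^\sharp$. By \eqref{neu}, $tS\in\tL^\infty\cE^\sharp$, and so $tW\in\tL^\infty\cD^\sharp$. With \eqref{Xi} this bounds $\Xi$. It also shows that
\[
\Upsilon(T)=\|S\|_{\tL^\infty(T,2T;\cE^\sharp)}
\]
is bounded for $T\ge1/2$.

Let $T\ge1$. For $t\in[T,2T]$ write $W=W_1+W_2$, where
\begin{gather*}
W_1=K(t)W_0+\int_0^{T/2}K(t-s)S\,ds=K(t-T/2)W(T/2),\\
W_2=\int_{T/2}^tK(t-s)S\,ds .
\end{gather*}
By Lemma \ref{lin} and \eqref{beta},
\begin{equation}\label{W12}
\|W_2\|_{\tL^\infty(T,2T;\cD^\sharp)}\le C\big(\Upsilon(T/2)+\Upsilon(T)\big),\qquad
\|W_1^h\|_{\tL^\infty(T,2T;\cD^\sharp)}\le Ce^{-\delta T},
\end{equation}
and the first constant does not depend on the data. By Lemma \ref{mass} and \eqref{k1} with $p=\infty$, all spatial derivatives of order $\ge0$ of $\nabla W_1^\ell$ and $\Lambda W_1^\ell$ are $O(T^{-5/2})$ in $L^\infty$. The $W^{3,\infty}$ estimate of Lemma \ref{prod} and \eqref{Bbd} then give
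\begin{equation}\label{W1l}
\|\cN_HW_1^\ell\|_{\tL^\infty(T,2T;\cE^\sharp)}+\|\cN_HW_1^\ell\|_{L^\infty(T,2T;L^2)}\le CT^{-5/2}.
\end{equation}
Since $S=\cN_H(W_2+W_1^h+W_1^\ell)$, we obtain from \eqref{sharp}
\[
\Upsilon(T)\le C\ep\big(\Upsilon(T/2)+\Upsilon(T)\big)+CT^{-5/2}.
\]
Choose $\delta_0$ so that $C\ep\le1/16$. Then $\Upsilon(T)\le\frac1{15}\Upsilon(T/2)+CT^{-5/2}$. As $2^{5/2}<15$, iteration gives $\Upsilon(T)\le CT^{-5/2}$. Now \eqref{52} follows from \eqref{W12}, \eqref{W1l} and \eqref{n3}.
\end{proof}

We can now find the leading term of the low frequencies.

\begin{lemma}\label{lowfreq}
Let $V=(\cT z^\ell,v^\ell)$. As $t\to\infty$,
\begin{gather}
\|V-(F_*,u_*)\|_{L^p}=o(t^{-\gamma_p})\qquad(1<p\le\infty),\label{V1}\\
\|\nabla^nV\|_{L^\infty}=O(t^{-9/4})\quad(n\ge1),\qquad\|\nabla^nV\|_{L^2}=O(t^{-\frac34-\frac n2})\quad(n=1,2),\label{V2}\\
\|(H^\ell,v^\ell)-(F_*,u_*)\|_{L^1}=o(t^{1/2}).\label{V3}
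\end{gather}
\end{lemma}

\begin{proof}
Consider the measure on $[0,\infty)\times\R^3$ given by
\[
d\varpi=(\Sigma(b,0),u_0)\,dy\big|_{s=0}+(g_1,g_2)\,dy\,ds .
\]
By Lemma \ref{mass} it is finite, with total mass $(\MM,\mm)$. By \eqref{duh},
\[
V(t)=\int_{s\le t}\cG_{t-s}(\cdot-y)\,d\varpi(s,y)=J_1+J_2,
\]
where $J_1$ is the part with $s\le t/2$.

The generator of $K$ is a sum of homogeneous multipliers of degrees $1$ and $2$. So \eqref{k1} bounds both $\nabla\cG_t$ and $\partial_t\cG_t$ by $C(1+t)^{-\gamma_p-1/2}$ in $L^p$. For $p>1$ and $s\le t/2$ it follows that
\begin{equation}\label{dct}
t^{\gamma_p}\|\cG_{t-s}(\cdot-y)-\cG_t\|_{L^p}\le C\min\big(1,(s+|y|)t^{-1/2}\big).
\end{equation}
Dominated convergence gives $\|J_1-\cG_t(\MM,\mm)\|_{L^p}=o(t^{-\gamma_p})$.

For $1<p\le5/4$ we have $\gamma_p\le0$, so $\|J_2\|_{L^p}\le Ct^{-\gamma_p}\int_{t/2}^t\Xi\le Ct^{-\gamma_p-1/4}$. For $p=\infty$ we use the $L^2$ kernel bound in \eqref{k1} together with \eqref{52}:
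\[
\|J_2\|_{L^\infty}\le C\int_{t/2}^t(1+t-s)^{-3/4}\|S(s)\|_{L^2}\,ds\le Ct^{-9/4}.
\]
Since $\gamma_p$ is affine in $1/p$, interpolation gives $\|J_2\|_{L^p}\le Ct^{-\gamma_p-1/4}$ for all $p>1$. Lemma \ref{shell} now yields \eqref{V1}.

Let $n\ge1$. By \eqref{k1}, $\|\nabla^nJ_1\|_{L^p}\le Ct^{-\gamma_p-n/2}$. Bernstein's inequality gives $\|\nabla^nJ_2\|_{L^\infty}\le Ct^{-9/4}$, and \eqref{low} gives
\[
\|\nabla^nJ_2\|_{L^2}\le C\int_{t/2}^t(1+t-s)^{-1/2}\|S(s)\|_{L^2}\,ds\le Ct^{-2}.
\]
This proves \eqref{V2}.

Finally, by \eqref{duh},
\begin{equation}\label{Hl}
\Big(H^\ell,\ v^\ell-u_0^\ell-\int_0^tg_2^\ell\,ds\Big)=\int_{s\le t}(\cG_{t-s}-\cG_0)(\cdot-y)\,d\varpi .
\end{equation}
The terms subtracted from $v^\ell$ are bounded in $L^1$. By \eqref{k1} and \eqref{k3}, the kernel $\cG_t-\cG_0$ satisfies \eqref{dct} with $p=1$. The part $s>t/2$ of the integral is $O(t^{1/4})$ in $L^1$. So dominated convergence and Lemma \ref{shell} give \eqref{V3}.
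\end{proof}

It remains to recover the density and the deformation gradient from $z$, and to return to Eulerian variables.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Put $U=H-H_\infty$, $U^\flat=\cT z^\ell$ and $Z=U-U^\flat$. Below, $a$ stands for any smooth tensor-valued function of $(b,H,H_\infty)$ that vanishes at the origin. Then $\|a\|_\cA\le C\ep$, and $a(t)$ converges in $B$ by \eqref{Bbd}.

By \eqref{V1}, \eqref{V2} and \eqref{prof}, the field $t^2U^\flat$ is bounded in $W^{3,\infty}$ and tends to zero in $W^{3,\infty}$ of every fixed ball. Approximating the limit of $a$ in $B$ by test functions and using Lemma \ref{prod}, we get
\begin{equation}\label{aU}
\|aU^\flat\|_B=o(t^{-2}).
\end{equation}
Since $\cR\Sigma(b,H_\infty)=0$, we have $z=\cR\mathbb CU+\cR(aU)$. Applying $\cT$ gives
\begin{equation}\label{Zeq}
Z=\cT z^h-\cT\cR(aU)=\cT z^h-\cT\cR(aU^\flat)-\cT\cR(aZ).
\end{equation}
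The last term has norm at most $C\ep\|Z\|_B$ and can be absorbed. So \eqref{52} and \eqref{aU} give $\|Z\|_B=o(t^{-2})$. For $H^2$ data we also have
\[
\|Z\|_{\dot H^2}\le C\|z^h\|_{\dot H^2}+C\|a\|_{H^2}\big(\|U^\flat\|_{W^{3,\infty}}+\|Z\|_{L^\infty}\big)+C\ep\|Z\|_{\dot H^2},
\]
so that $\|Z\|_{\dot H^2}\le Ct^{-2}$.

Let $\cV=\cU\circ X$ and $\cV^\flat=(-\tr U^\flat,v^\ell,U^\flat)$. By \eqref{rhoF},
\[
\cV=\Big(\frac{\rho_0}{\det G}-\frac{\rho_0}{\det G_\infty},\ v,\ UF_0\Big)=\cV^\flat+(-\tr Z,v^h,Z)+aU .
\]
Hence
\begin{equation}\label{rem}
\|\cV-\cV^\flat\|_B=o(t^{-2}),\qquad\text{and for $H^2$ data}\quad\|\cV-\cV^\flat\|_{\dot H^2}\le Ct^{-2}.
\end{equation}

Next let $1<p<5/4$, so that $\gamma_p<0$. The product $aU$ is bounded in $L^1\cap L^\infty$. Also $\Sigma(b,0),u_0\in L^1\cap L^3$ and $g_1,g_2\in L^1(L^1\cap L^3)$, because $\dot B^{1/2}\subset L^3$. By \eqref{high} and Mikhlin's theorem, $W^h$ is bounded in $L^p$. By \eqref{Zeq}, so is $Z$. Thus $\|\cV-\cV^\flat\|_{L^p}=O(1)=o(t^{-\gamma_p})$. We interpolate this with the $L^\infty$ bound in \eqref{rem}, and use \eqref{V1} and $\rho_*=-\tr F_*$. The result is
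\[
\|\cV-\cU_*\|_{L^p}=o(t^{-\gamma_p})\qquad(1<p\le\infty).
\]

The maps $y+\tau(X-y)$, $0\le\tau\le1$, are uniformly bi-Lipschitz. Cutting $\cU_*$ off near $x=0$ changes it by $O(e^{-\delta t})$ in every $L^p$, and after this change $\|\nabla\cU_*\|_{L^p}\le Ct^{-\gamma_p-1/2}$. Therefore \eqref{disp} gives
\begin{equation}\label{shift}
\|\cU_*\circ X-\cU_*\|_{L^p}\le Ct^{-\gamma_p-1/2}\qquad(1\le p\le\infty),
\end{equation}
and \eqref{asy} follows. Composition with $X^{-1}$ is uniformly bounded on $\dot H^1$ and $\dot H^2$, so \eqref{V2} and \eqref{rem} give \eqref{der}.

Finally, let $1<p<3$ and $f=(\rho_\infty,F_\infty)$, so that $\nabla f\in L^2\cap L^3$. Choose $s\in(p,3)$ so close to $p$ that $\frac1q:=\frac1p-\frac1s+\frac13\le\frac12$. Integrate $\nabla f$ along the segments from $X$ to $X_\infty$. The inequalities of H\"older and Sobolev give
\[
\|f\circ\Theta_t-f\|_{L^p}\le C\|\nabla f\|_{L^q}\|X-X_\infty\|_{L^{3s/(3-s)}}\le C\|U\|_{L^s}\le Ct^{-\gamma_s}.
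\]
Since $\gamma_s>\gamma_p$, we may replace $\Theta_t$ by the identity.
\end{proof}

At $p=1$ the high frequencies need a separate argument.

\begin{proof}[Proof of Theorem \ref{main}(iii)]
For $j\ge1$, the bounds \eqref{high} control the $L^1$ norms of the dyadic kernels of $K(t)$. Since $\|\Delta_jg_1\|_{L^1}\le C2^{-j}\Xi$, we obtain
\begin{equation}\label{vj}
\|\Delta_jv(t)\|_{L^1}\le C2^{-j}e^{-\delta t}\|\Delta_j\Sigma(b,0)\|_{L^1}
+C4^{-j}\Big(\beta_j(t)\|u_0\|_{L^1}+\int_0^t\beta_j(t-s)\Xi(s)\,ds\Big).
\end{equation}
Both $\sum_{j\ge1}4^{-j}\beta_j$ and $\Xi$ are integrable on $(0,\infty)$ and bounded on $[1,\infty)$. Hence $\|v^h(t)\|_{L^1}\le C$ for $t\ge2$. With \eqref{V3} and \eqref{shift}, this proves the claim for $u$.

Now multiply \eqref{vj} by $2^j$, integrate in time and sum over $j$. This gives
\begin{equation}\label{Hh}
\|H^h(t)\|_{L^1}\le C\sum_{j\ge1}\|\Delta_j\Sigma(b,0)\|_{L^1}+C .
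\end{equation}
Since $b\in H^1\cap L^\infty$, the field $\Sigma(b,0)$ is a linear function of $b$ plus a remainder in $W^{1,1}$. So the right side is finite if $b\in B^0_{1,1}$. By \eqref{rhoF},
\begin{equation}\label{rhoF1}
(\rho-1,F-I)\circ X=(-\tr H,H)+O(|b|+|H|^2),
\end{equation}
and the error is bounded in $L^1$. Now \eqref{V3} and \eqref{shift} give \eqref{asy1}.

For the last assertion take $\rho_0=1$, $u_0=0$ and $F_0=(1+f)^{1/2}I$, with $f$ small in $L^1\cap H^n$. Then $\Sigma(b,0)=\alpha fI$. Fix $t>0$. By \eqref{Hl}, $H^\ell(t)\in L^1$. The proof of \eqref{Hh} shows that the contribution of $S$ to $H^h(t)$ is in $L^1$. The contribution of $W_0$ is
\[
\alpha c_1^{-2}\big(K_{11}(t)-1\big)\nabla^2\Delta^{-1}f^h ,
\]
where $K_{11}$ belongs to the mode $k=1$. By \eqref{symb}, $K_{11}(t)-e^{-c_1^2t/\nu_1}$ is a symbol of order $-2$ for $r\ge1$, so its contribution is in $L^1$ as well. In view of \eqref{rhoF1}, $F(t)-I\in L^1$ if and only if $\nabla^2\Delta^{-1}f^h\in L^1$.

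Suppose this held for all small $f$, and hence for all $f\in L^1\cap H^n$. The closed graph theorem would give
\[
\|\nabla^2\Delta^{-1}f^h\|_{L^1}\le C(\|f\|_{L^1}+\|f\|_{H^n}).
\]
Take for $f$ the average of $l$ translates of a test function $f_0$. Let their mutual distances tend to infinity, and then let $l\to\infty$. The $H^n$ term disappears, and we get $\|\nabla^2\Delta^{-1}f_0^h\|_{L^1}\le C\|f_0\|_{L^1}$ for every $f_0$. This is false. Away from the origin the kernel of this operator is a bounded function plus a nonzero function homogeneous of degree $-3$, so it is not a finite measure.
\end{proof}

\section{Lower bound time decay rate}

By Section 3, the lower bounds reduce to the question of when $\cU_*$ vanishes. We first record the properties of $\MM$.

\begin{lemma}\label{moment}
The matrix $\MM$ is symmetric, and
\begin{equation}\label{Mexp}
\MM=\int\big(\alpha(\rho_0F_0F_0^T-I)-P(\rho_0)I\big)\,dx+O(\|b\|_{L^2}^2).
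\end{equation}
If \eqref{con} holds, then $\MM=0$ and $\int(\rho_0-1)=0$.
\end{lemma}

\begin{proof}
Write $\Sigma_\infty=\Sigma(b,H_\infty)$. The rows of $\Sigma_\infty$ are divergence free and those of $H_\infty$ are gradients. All of them are in $L^2$, so
\begin{equation}\label{orth}
\int\Sigma_\infty H_\infty^T=0 .
\end{equation}
By \eqref{Sig}, the matrix $(\Sigma_\infty+\alpha I)G_\infty^T$ is symmetric. It equals
\[
\sigma(b,H_\infty)+\Sigma_\infty H_\infty^T+\big[\alpha(I+H_\infty+H_\infty^T)+P'(1)(\tr H_\infty)I\big].
\]
The bracket is symmetric, and hence so is the sum of the first two terms. Integrating this sum and using \eqref{orth}, we see that $\MM$ is symmetric.

From \eqref{static} we get $\|H_\infty\|_{L^2}\le C\|b\|_{L^2}$. Since $|\sigma(b,H)-\Sigma(b,0)|\le C(|b|+|H|)|H|$, formula \eqref{Mexp} follows.

Under \eqref{con}, both $H_\infty=F_0^{-1}-I$ and $\Sigma_\infty=\alpha(\rho_0F_0^T-I)$ are integrable. An integrable vector field that is divergence free or curl free has integral zero, since its Fourier transform is continuous at the origin. Thus $\MM=\int(\Sigma_\infty-\mathbb CH_\infty)=0$. Finally, $\rho_0I=(I+\alpha^{-1}\Sigma_\infty)(I+H_\infty^T)$, so \eqref{orth} gives $\int(\rho_0-1)=0$.
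\end{proof}

By \eqref{Mexp}, the data $\rho_0=1$, $u_0=0$, $F_0=(1+\tau f)^{1/2}I$ have $\mm=0$ and $\MM\ne0$ when $f$ is a test function with $\int f\ne0$ and $\tau\ne0$ is small. Whenever $\MM\neq0$, equation \eqref{static} shows that $\widehat{H_\infty}$ does not tend to $0$ at the origin. The gradient $H_\infty$ is then not integrable, and neither is $F_\infty-I$. This is why \eqref{asy1} compares $F$ with $I$ and not with $F_\infty$.

\begin{proof}[Proof of Theorem \ref{main}(iv)]
By (ii) and (iii), it suffices to prove the assertions about the limit for $f=\rho_*,u_*,F_*$. By \eqref{prof}, $t^2w_k$ is a fixed function of $s=(|x|-c_kt)/\sqrt t$ and $\ee$, with Gaussian decay in $s$. In these variables
\[
dx=t^{5/2}(c_k+st^{-1/2})^2\,ds\,d\ee .
\]
If $c_1=c_2$, both waves depend on the same variables. If $c_1\neq c_2$, they are separated by the sphere $|x|=(c_1+c_2)t/2$, up to exponentially small errors. In either case $t^{\gamma_p}\|f\|_{L^p}$ has a finite limit for every $1\le p\le\infty$. The limit is zero if $(\mm,\MM)=(0,0)$.

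Since $w_1$ is parallel to $\ee$ and $w_2$ is orthogonal to $\ee$, each of $c_1|\rho_*|$, $|u_*|$ and $c_1|F_*|$ is at least
\[
|w_1|=|\psi_1|\,\big|\mm\cdot\ee-c_1^{-1}\ee\cdot\MM\ee\big| .
\]
If the limit is zero, the last factor vanishes on the whole sphere. Its odd part gives $\mm=0$. Its even part gives $\MM=0$, because $\MM$ is symmetric. This proves \eqref{iff}.

Now let $(\mm,\MM)\ne(0,0)$, so that $\|\cU\|_{L^2}\ge c_0t^{-3/4}$ for some $c_0>0$ and all large $t$. By \eqref{asy} and \eqref{V1}, $\|\cU-\cV^\flat\|_{L^2}=o(t^{-3/4})$. Since $\cV^\flat$ is bounded in $N$, the part of $\cU$ with frequencies $r\le\tau t^{-1/2}$ has $L^2$ norm at most $(C\tau^{3/2}+o(1))t^{-3/4}$. Fix $\tau$ with $C\tau^{3/2}\le c_0/4$. Plancherel's theorem then gives
\[
\|\nabla^n\cU(t)\|_{L^2}\ge\tfrac12c_0\tau^n\,t^{-\frac34-\frac n2}
\]
for large $t$. The last assertion of (iv) is contained in Lemma \ref{moment}. The proof of Theorem \ref{main} is complete.
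\end{proof}

\end{document}
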